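# A short proof of Bondarko's theorem on adjacent t-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarko proved that, in a triangulated category satisfying Brown representability, a weight structure has an adjacent t-structure exactly when it is smashing. He also showed that the heart of this t-structure is the category of product-preserving functors on the weight heart. We deduce both statements from one elementary lemma: Brown representability passes from $\mathcal C$ to $\mathcal C_{w\ge0}$. The proof works directly from the axioms. It uses no virtual t-truncations, weight complexes or pure functors, and it does not use the octahedral axiom.

## 1. The theorem

Categories are locally small, subcategories are strictly full, and "triangle" means distinguished triangle. For a contravariant functor $F$ we write $f^*=F(f)$. We call $F$ *product-preserving* if it turns small coproducts into products; such a functor is additive. A triangulated category $\mathcal C$ satisfies *Brown representability* if it has small coproducts and every product-preserving cohomological functor $\mathcal C^{op}\to\mathrm{Ab}$ is representable. The symbols $\mathcal X^\perp$ and ${}^\perp\mathcal X$ denote Hom-orthogonals.

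We use homological indexing, so $\mathcal C_{w\ge n}=\mathcal C_{w\ge0}[n]$, and so on. A *weight structure* $w$ is a pair of retract-closed subcategories $\mathcal C_{w\le0},\mathcal C_{w\ge0}$ such that

- $\mathcal C_{w\le0}\subset\mathcal C_{w\le1}$ and $\mathcal C_{w\ge1}\subset\mathcal C_{w\ge0}$;
- $\operatorname{Hom}(\mathcal C_{w\le0},\mathcal C_{w\ge1})=0$;
- every object $X$ has a *weight decomposition*, that is, a triangle $L\to X\to R\to L[1]$ with $L\in\mathcal C_{w\le0}$ and $R\in\mathcal C_{w\ge1}$.

It is *smashing* if $\mathcal C_{w\ge0}$ is closed under coproducts. A t-structure $t$ is *(right) adjacent* to $w$ if $\mathcal C_{t\ge0}=\mathcal C_{w\ge0}$. The hearts are $Hw=\mathcal C_{w\le0}\cap\mathcal C_{w\ge0}$ and $Ht=\mathcal C_{t\le0}\cap\mathcal C_{t\ge0}$.

**Theorem** (Bondarko [4, Theorems 0.1 and 3.2.3(I)]). *Let $\mathcal C$ satisfy Brown representability, and let $w$ be a weight structure on $\mathcal C$.*

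1. *A t-structure $t$ adjacent to $w$ exists if and only if $w$ is smashing. It is then unique and cosmashing: $\mathcal C$ has products and $\mathcal C_{t\ge0}$ is closed under them.*
2. *In that case $N\mapsto\operatorname{Hom}(-,N)|_{Hw}$ is an equivalence from $Ht$ to the category of product-preserving functors $Hw^{op}\to\mathrm{Ab}$.*

### Previous work

The only proof of the full statement known to me is Bondarko's [4]; see also the revised version [5]. It uses two separate theories.

- Existence rests on the virtual t-truncations $X\mapsto\operatorname{Im}\big(H(w_{\ge0}X)\to H(w_{\ge-1}X)\big)$ of a cohomological functor $H$. Their exactness and their long exact sequence are imported from [2, Theorem 2.3.1]. They are then combined with a calculus of weight ranges [4, §§2.1–2.2].
- The heart is computed using the classification of pure functors [3, Theorem 2.1.2 and Proposition 2.3.2], which rests on the weight complex functor.

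Neeman [9, §1] gave another way to construct t-structures. For a pre-aisle $\mathcal U$ and an object $M$, he makes the equivalence classes of diagrams $X\to U\to M$, with $U\in\mathcal U$, into a cohomological functor of $X$ with possibly large values. He proves that the values are small if $\mathcal C$ is well generated and $\mathcal U$ is generated by a set. As explained in [4, Remark 0.2], this gives the existence of $t$ for well generated $\mathcal C$, but does not describe the heart.

### What is new

The theorem is Bondarko's; the contribution here is the proof. Both theories above are replaced by the lemma of §3, applied twice:

- to $\operatorname{Hom}(-,M)$, where it produces the truncation of $M$;
- to the right Kan extension of a functor $A$ on $Hw$, where it produces the object of $Ht$ corresponding to $A$.

The construction in the lemma is a left Kan extension. For $\operatorname{Hom}(-,M)$ it gives Neeman's functor, and the exactness argument adapts his. There are two new points. First, a weight decomposition presents each value as a quotient of a single abelian group, so no equivalence relation, group law or size estimate has to be established. Second, the construction works for any half exact functor defined only on $\mathcal C_{w\ge0}$, and this is what yields the heart.

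The passage from a right adjoint to a t-structure is due to Keller and Vossieck [7], and full faithfulness in (2) goes back to [1, §4.4]. Both are reproved below.

Apart from Yoneda's lemma and the long exact Hom sequences, the proof of the Theorem uses two textbook facts:

- a coproduct of triangles is a triangle [8, Proposition 1.2.1 and Remark 1.2.2];
- every t-structure satisfies $\mathcal C_{t\ge0}={}^\perp\mathcal C_{t\le-1}$ and $\mathcal C_{t\le-1}=\mathcal C_{t\ge0}^{\perp}$ [6, §1.3].

## 2. Three consequences of the axioms

Let $w$ be a weight structure, and put $\mathcal U=\mathcal C_{w\ge0}$ and $\mathcal P=Hw$. A *preenvelope* of an object $X$ is a map $\eta:X\to U$ with $U\in\mathcal U$ through which every map from $X$ to an object of $\mathcal U$ factors, not necessarily uniquely.

**(W1)** *Every object has a preenvelope.*

A shifted weight decomposition gives a triangle $L\to X\xrightarrow{\eta}U\to L[1]$ with $L\in\mathcal C_{w\le-1}$ and $U\in\mathcal U$. Since $\operatorname{Hom}(L,\mathcal U)=0$, the map $\eta$ is a preenvelope.

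**(W2)** *We have $\mathcal U=\mathcal C_{w\le-1}^{\perp}$ and $\mathcal C_{w\le-1}={}^\perp\mathcal U$.*

If $X\in\mathcal C_{w\le-1}^\perp$, then the map $L\to X$ above is zero, so $X$ is a retract of $U$. The second equality is dual.

It follows that $\mathcal C_{w\le0}$ is closed under coproducts, and that $\mathcal U$ is closed under extensions and under all products that exist. Since $\mathcal U[1]\subset\mathcal U$, the cone of a map in $\mathcal U$ lies in $\mathcal U$.

**(W3)** *Every $U\in\mathcal U$ lies in a triangle $U'\to P\to U\to U'[1]$ with $P\in\mathcal P$ and $U'\in\mathcal U$.*

Rotate a weight decomposition of $U$. The object $P\in\mathcal C_{w\le0}$ is an extension of $U$ by $U'$, so it also lies in $\mathcal U$.

## 3. The lemma

A *$\mathcal U$-triangle* is a triangle $U'\to U\to U''\to U'[1]$ with $U',U,U''\in\mathcal U$. An additive functor $F:\mathcal U^{op}\to\mathrm{Ab}$ is *half exact* if
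$$F(U'')\to F(U)\to F(U')$$
is exact for every $\mathcal U$-triangle. It is *left exact* if, in addition, the first map is always injective.

**Lemma.** *Let $\mathcal C$ satisfy Brown representability. Let $\mathcal U$ be any subcategory closed under coproducts, cones and retracts, such that every object of $\mathcal C$ has a preenvelope in $\mathcal U$. Then every half exact, product-preserving functor $F:\mathcal U^{op}\to\mathrm{Ab}$ is represented by an object of $\mathcal U$.*

**Proof.** *Step 1: extend $F$ to $\mathcal C$.* For a preenvelope $\eta:X\to U$, put
$$K(\eta)=\{\,a^*v \mid a:U\to V\text{ in }\mathcal U,\ \ a\eta=0,\ \ v\in F(V)\,\},\qquad G(X)=F(U)/K(\eta).$$
The set $K(\eta)$ is a subgroup, because $a^*v-a'^*v'=\binom{a}{a'}^{*}(v,-v')$.

Given $f:X\to X'$ and a preenvelope $\eta':X'\to U'$, choose a *lift* of $f$, meaning a map $\bar f:U\to U'$ with $\bar f\eta=\eta'f$. If $a\eta'=0$ then $a\bar f\eta=0$. Hence $\bar f^*$ carries $K(\eta')$ into $K(\eta)$ and induces a map $f^*:G(X')\to G(X)$. Two lifts differ by a map that kills $\eta$, so $f^*$ does not depend on the lift.

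Sums and composites of lifts are lifts. Thus $G$ is an additive functor, and taking $f=\mathrm{id}$ shows that any preenvelope may be used to compute it. Using identity maps as preenvelopes, we get $G|_{\mathcal U}=F$. Moreover $\eta^*:G(U)\to G(X)$ is the quotient map, so it is surjective.

*Step 2: $G$ is cohomological.* Let $X\xrightarrow{f}Y\xrightarrow{g}Z\to X[1]$ be a triangle. Choose preenvelopes $\eta_X,\eta_Y,\eta_Z$ with targets $U_X,U_Y,U_Z$, and choose lifts $\bar f,\bar g$. We have $f^*g^*=0$ because $gf=0$.

Suppose that the class of $u\in F(U_Y)$ is killed by $f^*$. This means that $\bar f^*u=a^*v$ for some $a:U_X\to V$ with $a\eta_X=0$ and some $v\in F(V)$. Form the $\mathcal U$-triangle
$$U_X\xrightarrow{\binom{\bar f}{a}}U_Y\oplus V\xrightarrow{(b\ \ c)}W\to U_X[1].$$
The element $(u,-v)$ maps to zero in $F(U_X)$. By half exactness, $u=b^*z$ for some $z\in F(W)$. Now
$$b\eta_Yf=b\bar f\eta_X=-ca\eta_X=0.$$
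So $b\eta_Y$ factors through $g$, and hence through $\eta_Zg=\bar g\eta_Y$. Write $b\eta_Y=d\bar g\eta_Y$ with $d:U_Z\to W$. Then
$$u-\bar g^*d^*z=(b-d\bar g)^*z\in K(\eta_Y),$$
so the class of $u$ lies in the image of $g^*$.

*Step 3: $G$ is product-preserving.* If the maps $\eta_i:X_i\to U_i$ are preenvelopes, so is $\eta=\coprod\eta_i$. It suffices to show that $K(\eta)=\prod K(\eta_i)$ inside $F(\coprod U_i)=\prod F(U_i)$.

If $a\eta=0$, then the components $a_i$ of $a$ satisfy $a_i\eta_i=0$, and $a^*v=(a_i^*v)_i$. Conversely, let $a_i:U_i\to V_i$ satisfy $a_i\eta_i=0$, and let $v=(v_i)_i\in\prod F(V_i)=F(\coprod V_i)$. Then $(a_i^*v_i)_i=(\coprod a_i)^*v\in K(\eta)$.

*Step 4: represent $G$.* By Brown representability, $G\cong\operatorname{Hom}(-,T)$ for some $T\in\mathcal C$. Let $\eta:T\to U$ be a preenvelope. Since $\eta^*:G(U)\to G(T)$ is surjective, $\mathrm{id}_T$ factors through $U$. Hence $T\in\mathcal U$, and $T$ represents $G|_{\mathcal U}=F$. ∎

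## 4. Proof of the Theorem

Again let $\mathcal U=\mathcal C_{w\ge0}$ and $\mathcal P=Hw$.

### Part (1)

Suppose that $t$ is adjacent to $w$. Then $\mathcal U={}^\perp\mathcal C_{t\le-1}$ is closed under coproducts, so $w$ is smashing. The equality $\mathcal C_{t\le-1}=\mathcal U^\perp$ shows that $t$ is unique. Products exist in $\mathcal C$ because each functor $\prod_i\operatorname{Hom}(-,X_i)$ is representable, and $\mathcal U$ is closed under them by (W2).

Conversely, suppose that $w$ is smashing. By (W1) and (W2), the Lemma applies to $\mathcal U$. Given $M\in\mathcal C$, apply it to $\operatorname{Hom}(-,M)|_{\mathcal U}$. We obtain $T\in\mathcal U$ and $\varepsilon:T\to M$ such that
$$\varepsilon_*:\operatorname{Hom}(U,T)\to\operatorname{Hom}(U,M)\quad\text{is bijective for all }U\in\mathcal U.\tag{a}$$

The map $\varepsilon_*$ is also injective on $\operatorname{Hom}(U[-1],T)$. Indeed, suppose that $\varepsilon k=0$, and form a triangle $U[-1]\xrightarrow{k}T\xrightarrow{i}E\to U$. Then $E\in\mathcal U$, and $\varepsilon$ factors through $i$. By (a) we can write $\varepsilon=\varepsilon ri$ with $r:E\to T$. By (a) again, $ri=\mathrm{id}_T$. Hence $k=rik=0$.

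Now complete $\varepsilon$ to a triangle $T\to M\to Y\to T[1]$. For $U\in\mathcal U$, consider the exact sequence
$$\operatorname{Hom}(U,T)\to\operatorname{Hom}(U,M)\to\operatorname{Hom}(U,Y)\to\operatorname{Hom}(U[-1],T)\to\operatorname{Hom}(U[-1],M).$$
Its first map is surjective and its last map is injective, so $Y\in\mathcal U^\perp$.

Put $\mathcal C_{t\ge0}=\mathcal U$ and $\mathcal C_{t\le-1}=\mathcal U^\perp$. We have just constructed the decomposition triangles. Orthogonality holds by definition, and the shift axioms follow from $\mathcal U[1]\subset\mathcal U$. So $t$ is a t-structure adjacent to $w$.

### Part (2)

By part (1), $Ht=\mathcal U\cap\mathcal U[1]^\perp$. Both $\mathcal U$ and $\mathcal P$ are closed under coproducts. For $X\in\mathcal C$, write $hX=\operatorname{Hom}(-,X)|_{\mathcal P}$; this functor is product-preserving.

For $U\in\mathcal U$, apply (W3) twice to get $\mathcal U$-triangles $U'\to P_0\to U$ and $U''\to P_1\to U'$ with $P_0,P_1\in\mathcal P$. Call the resulting sequence $P_1\to P_0\to U$ a *presentation* of $U$. A coproduct of presentations is a presentation. If $F$ is left exact, then $F(U')$ embeds in $F(P_1)$, and therefore
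$$F(U)=\ker\big(F(P_0)\to F(P_1)\big).\tag{b}$$

For an additive functor $A:\mathcal P^{op}\to\mathrm{Ab}$, define
$$F_A(U)=\operatorname{Nat}(hU,A)\qquad(U\in\mathcal U).$$
By Yoneda's lemma, $F_A|_{\mathcal P}=A$. Since $\operatorname{Hom}(\mathcal P,\mathcal U[1])=0$, every $\mathcal U$-triangle $V'\to V\to V''$ gives an exact sequence $hV'\to hV\to hV''\to0$. Hence $F_A$ is left exact. In particular $F_A(U)$ embeds in $A(P_0)$, so it is a set.

*The functor $h$ is fully faithful on $Ht$.* Let $N\in Ht$. The functor $\operatorname{Hom}(-,N)|_{\mathcal U}$ is left exact, because $\operatorname{Hom}(\mathcal U[1],N)=0$. So
$$h:\operatorname{Hom}(U,N)\to\operatorname{Nat}(hU,hN)=F_{hN}(U)$$
is a natural map between left exact functors of $U$. It is bijective for $U\in\mathcal P$ by Yoneda's lemma, and hence for all $U\in\mathcal U$ by (b).

*The functor $h$ is essentially surjective.* Let $A$ be product-preserving. Applying (b) to a coproduct of presentations shows that $F_A$ is product-preserving, since kernels commute with products. By the Lemma, $F_A\cong\operatorname{Hom}(-,N)|_{\mathcal U}$ for some $N\in\mathcal U$. Since $h$ vanishes on $\mathcal U[1]$, so does $F_A$. Thus $N\in Ht$, and $hN\cong F_A|_{\mathcal P}=A$. ∎

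**Remark.** The existence argument did not use (W3). It shows that, under Brown representability, every preenveloping subcategory closed under coproducts, extensions, retracts and $[1]$ is the aisle $\mathcal C_{t\ge0}$ of a t-structure.

## 5. Complements

The Theorem is now proved. This section recovers two companion results of [4], again without virtual t-truncations.

### The dual theorem and small objects

Suppose that $\mathcal C^{op}$ satisfies Brown representability and that $\mathcal C_{w\le0}$ is closed under products. Apply the Theorem to $\mathcal C^{op}$. It shows that $\mathcal C$ has coproducts and carries a t-structure with $\mathcal C_{t\le0}=\mathcal C_{w\le0}$, a class closed under coproducts. It also identifies $Ht^{op}$ with the category of functors $Hw\to\mathrm{Ab}$ that respect products.

Let $\alpha$ be an infinite cardinal. An object is *$\alpha$-small* if every map from it to a coproduct factors through a subcoproduct with fewer than $\alpha$ summands. These objects form a triangulated subcategory $\mathcal C^{(\alpha)}$ [8, Lemma 4.1.4].

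**Proposition A** ([4, Theorem 3.2.3(II.2)]). *In this situation, suppose that $w$ is also smashing. Then $t$ restricts to $\mathcal C^{(\alpha)}$. The restriction is the only t-structure $s$ on $\mathcal C^{(\alpha)}$ satisfying*
$$\operatorname{Hom}(\mathcal C^{(\alpha)}_{s\ge1},\mathcal C_{w\le0})=0=\operatorname{Hom}(\mathcal C^{(\alpha)}_{s\le-1},\mathcal C_{w\ge0}).$$

**Proof.** Let $M$ be $\alpha$-small, and let $\rho:M\to M'=t_{\le0}M$ be its reflection into $\mathcal C_{t\le0}=\mathcal C_{w\le0}$. For the first claim it suffices to show that $M'$ is $\alpha$-small.

Given $f:M'\to\coprod_I X_i$, choose weight decompositions $L_i\to X_i\to R_i$. Since $\coprod R_i\in\mathcal C_{w\ge1}$, the map $f$ lifts to $g:M'\to\coprod_I L_i$. The map $g\rho$ factors through $\coprod_J L_i$ for some $J\subset I$ with $|J|<\alpha$. Both coproducts of the $L_i$ lie in $\mathcal C_{w\le0}$, so the universal property of $\rho$ shows that $g$ also factors through $\coprod_J L_i$. Hence $f$ factors through $\coprod_J X_i$.

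By (W2), the conditions on $s$ say exactly that $\mathcal C^{(\alpha)}_{s\ge1}\subset\mathcal C_{t\ge1}$ and $\mathcal C^{(\alpha)}_{s\le-1}\subset\mathcal C_{t\le-1}$. The restriction of $t$ satisfies them. For any such $s$, taking orthogonals inside $\mathcal C^{(\alpha)}$ shows that $s$ equals this restriction. ∎

### Saturated categories

Let $R$ be a commutative coherent ring. An $R$-linear triangulated category $\mathcal C$ is *$R$-saturated* if its representable functors are exactly the $R$-linear cohomological functors $H$ such that, for every $X$, the module $H(X)$ is finitely presented and $H(X[n])=0$ for $|n|\gg0$. A weight structure is *bounded* if every object lies in $\mathcal C_{w\ge-n}\cap\mathcal C_{w\le n}$ for some $n$.

**Proposition B** (cf. [4, Corollary 4.1.4]). *A bounded weight structure on an $R$-saturated category has an adjacent t-structure. Its heart is equivalent to the category of $R$-linear functors from $Hw^{op}$ to finitely presented $R$-modules.*

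**Proof.** Let $F$ be an $R$-linear half exact functor on $\mathcal U$ with finitely presented values, such that $F(U[n])=0$ for each $U$ and $n\gg0$. Steps 1 and 2 of the Lemma use only finite sums, so they extend $F$ to an $R$-linear cohomological functor $G$.

For a preenvelope $\eta:X\to U$, let $c:U\to V$ be the composite of $U\to\operatorname{Cone}(\eta)$ with a preenvelope of that cone. A map $a$ in $\mathcal U$ satisfies $a\eta=0$ exactly when it factors through $c$. So $G(X)=\operatorname{coker}F(c)$ is finitely presented.

For $n\ll0$, the map $X[n]\to0$ is a preenvelope, so $G(X[n])=0$. For $n\gg0$, we have $G(X[n])=F(X[n])=0$. Thus $G$ is representable, and by Step 4 the representing object lies in $\mathcal U$.

This applies to $\operatorname{Hom}(-,M)|_{\mathcal U}$. It also applies to $F_A$ when $A$ is $R$-linear with finitely presented values: $F_A$ vanishes on $\mathcal U[1]$, and its values are finitely presented by (b) and coherence. These were the only two uses of the Lemma in §4. The construction of $t$ and the computation of its heart are otherwise unchanged. ∎
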